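# POSTERIOR PROPRIETY UNDER IMPROPER PRIORS: A GENERAL CRITERION AND ITS USE IN EXTREME VALUE ANALYSES

Claude

*Autonomous unpublished manuscript*

*Abstract:* Whether an improper prior yields a proper posterior distribution is usually settled by a separate calculation for each model and prior. We give a criterion for all locally finite priors and all tame models, a class that includes every density built from arithmetic operations, exponentials and logarithms. An obvious necessary condition for propriety is that the infimum of the likelihood over any box of samples is integrable with respect to the prior. We show that, in a model with $d$ parameters, this condition is sufficient if it survives the deletion of any $d-1$ observations. The observations may be dependent and the likelihood unbounded. For random samples, integrals involving a single observation therefore decide whether any sample size yields a proper posterior. They fix the smallest such size to within $d-1$, which is best possible. For the generalized Pareto (GP) and generalized extreme value (GEV) distributions, every prior of polynomial growth yields a proper posterior in large enough samples. In the GEV case no prior that is spread evenly over the distributions in the model does so.

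## 1. Introduction

Extreme value analyses commonly model threshold excesses by the GP distribution and block maxima by the GEV distribution. Their distribution functions are

$$F_{GP}(y)=1-(1+\xi y/\sigma)_+^{-1/\xi},\quad y>0,\qquad F_{GEV}(y)=\exp\left\{-[1+\xi(y-\mu)/\sigma]_+^{-1/\xi}\right\},$$

where $\sigma>0$, $\mu,\xi\in\mathbb R$, and the case $\xi=0$ is defined by continuity. Default priors for these parameters are improper, so propriety of the posterior has to be proved. Simulation is no substitute, because output from an improper posterior need not look unusual (Hobert and Casella, 1996).

Castellanos and Cabras (2007) prove propriety for the GP distribution under the Jeffreys prior. Northrop and Attalides (2016) show that uniform priors yield proper posteriors from three GP or four GEV observations. They also show that the Jeffreys prior for the GEV distribution fails at every sample size, as does the maximal data information prior in both models. Further priors and extreme value models are treated by Roy and Dey (2014), Zhang and Shaby (2023) and Moins et al. (2023).

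Northrop and Attalides point out that such work proceeds one case at a time for want of a general theory with simple conditions; see also Tak et al. (2018). Conditions are known for particular classes, including binary regression (Chen and Shao, 2001), spatial models (Berger et al., 2001) and mixed models (Hobert and Casella, 1996; Rao and Roy, 2023). Harremoës (2013) studies arbitrary priors for exponential families. These arguments use the special structure of the model concerned.

The difficulty in general is that densities can develop spikes as the parameter approaches the boundary of its range. The likelihood is then large whenever the spikes fall on observations, and its typical size may say little about its integral. In this paper we prove that, for almost every sample, this effect can be removed by deleting $d-1$ observations. The result holds uniformly in the parameter and does not involve the prior, so it leads to a criterion for all priors at once.

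The proof uses o-minimal geometry. Its main step adapts the principle that the new limits of a definable family form a family of smaller dimension (Lion and Speissegger, 2004; van den Dries, 2005). Like Fernández and Steel (1999), we work with the probabilities of small sets of samples.

Section 2 defines the models and the condition to be checked. Section 3 gives the general results and section 4 considers the GP and GEV distributions. Section 5 discusses the scope of the results. Proofs are given in the appendix.

## 2. Models, priors and the box condition

Let $X=(X_1,\ldots,X_n)$, with $X_i\in\mathbb R^p$, have distribution $P_\theta$, where $\theta\in\Theta\subset\mathbb R^d$ and $d\geq1$. For $T\subset\{1,\ldots,n\}$, let $f_T(x_T\mid\theta)$ be a jointly measurable Lebesgue density of the subsample $X_T=(X_i)_{i\in T}$.

*Priors.* A prior $\pi$ is any Borel measure on $\Theta$ that is finite on compact subsets of $\Theta$. We say that $X_T$ *yields a proper posterior* if

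$$m_T(x_T)=\int f_T(x_T\mid\theta)\,\pi(\mathrm d\theta)<\infty$$

for almost all $x_T$. For the whole sample we write $m(x)$. Samples with $m(x)=0$ have probability zero under $\pi$-almost every $\theta$ and are ignored. By Fubini's theorem, if $m_T(x_T)$ is finite then so is $m(x)$ for almost every completion $x$ of $x_T$.

*Tame densities.* An o-minimal structure is a collection of subsets of the spaces $\mathbb R^j$, called *definable* sets. It contains the semialgebraic sets and is closed under products, Boolean operations and projections. Its only subsets of $\mathbb R$ are finite unions of points and intervals. A function is definable if its graph is. We fix any such structure, and call a family of densities $f$ *tame* if $\Theta$ is definable and

$$C^{-1}c(\theta)\,g(x,\theta)\leq f(x\mid\theta)\leq C\,c(\theta)\,g(x,\theta)\tag{2.1}$$

for a constant $C$, a definable function $g\geq0$ and an arbitrary function $c>0$.

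Tameness is checked by inspection. A single structure defines all functions given piecewise by finite formulas in arithmetic operations, powers, $\exp$ and $\log$ (Wilkie, 1996), and also the normal distribution function (Speissegger, 1999). Thus the normal, Student, skew-normal, gamma, beta, Weibull, GP and GEV families are tame. So are their finite mixtures, and regression models whose predictors are given by such formulas.

*The box condition.* A box is a product of nonempty bounded open intervals. Let

$$\ell_{T,B}(\theta)=\operatorname*{ess\,inf}_{x_T\in B}f_T(x_T\mid\theta).$$

We say that $X_T$ satisfies the *box condition* if

$$\int\ell_{T,B}(\theta)\,\pi(\mathrm d\theta)<\infty\quad\text{for every box }B.\tag{2.2}$$

The integrand is at most $1/|B|$, where $|B|$ is the volume of $B$. To bound it from above we may evaluate the density wherever in $B$ is most convenient, choosing a different place for each $\theta$. Spikes and poles can therefore be ignored.

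## 3. General criteria

### 3.1 Arbitrary samples

Our main result is the following.

**Theorem 1.** *(a) The box condition is necessary for $X_T$ to yield a proper posterior.*

*(b) Let $n\geq d$ and suppose that the subsamples of size $n-d+1$ have tame densities. If each of them satisfies the box condition, then $X$ yields a proper posterior. In that event $m$ is locally integrable outside a closed null set that does not depend on the prior.*

**Corollary to theorem 1.** *In a tame model with one parameter, $X$ yields a proper posterior if and only if it satisfies the box condition.*

Local integrability means that the posterior remains proper if the observations are recorded as sufficiently small intervals.

Independence is not required. For example, let $X$ be normal with mean zero and definable covariance matrix $\Sigma(\theta)$. Then (2.2) is equivalent to

$$\int\det(\Sigma_T)^{-1/2}\exp\{-c\operatorname{tr}(\Sigma_T^{-1})\}\,\pi(\mathrm d\theta)<\infty\quad\text{for all }c>0.$$

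Indeed, for positive definite $A$, averaging over $B$ shows that $\sup_Bx^{\mathsf T}Ax\geq c_B\operatorname{tr}A$ with $c_B>0$. Also $\sup_Bx^{\mathsf T}Ax\leq\sup_B\|x\|^2\operatorname{tr}A$, and $B$ may be taken arbitrarily close to the origin.

### 3.2 Random samples

Now let the observations be independent with common density $f(x\mid\theta)$. For a box $B\subset\mathbb R^p$ write

$$\ell_B(\theta)=\operatorname*{ess\,inf}_{x\in B}f(x\mid\theta),\qquad V_B(t)=\pi\{\theta:\ell_B(\theta)\geq t\}.$$

Let $k$ be the smallest positive integer such that $\int\ell_B^k\,\mathrm d\pi<\infty$ for every $B$. Let $n^*$ be the smallest positive sample size that yields a proper posterior. Either may be infinite.

**Theorem 2.** *Suppose either that $f$ is tame and $r=d-1$, or that $p=1$, every $f(\cdot\mid\theta)$ is unimodal and $r=1$. Then:*

*(a) $k\leq n^*\leq k+r$.*

*(b) Some sample size yields a proper posterior if and only if there is an $s$ such that, for every box $B$, $V_B(t)=O(t^{-s})$ as $t\downarrow0$.*

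*(c) A sample of size $n>r$ yields a proper posterior if and only if, for every box $B$,*

$$\int\ell_B(\theta)^{n-r}\prod_{i=1}^rf(x_i\mid\theta)\,\pi(\mathrm d\theta)<\infty\quad\text{for almost all }x_1,\ldots,x_r.$$

The number $d-1$ in theorems 1 and 2 cannot be reduced.

**Theorem 3.** *For each $d\geq2$ there is a tame model with $d$ parameters in which every pair of integers $(k,n^*)$ with $1\leq k\leq n^*\leq k+d-1$ arises from some prior.*

If some $V_B(t)$ is infinite then plainly no sample size suffices. In a large class of problems this is the only way to fail. Call a function *exp-algebraic* if it is a finite sum $\sum_jg_j\mathrm e^{-h_j}$, where the $g_j$ and $h_j$ are nonnegative and semialgebraic. Examples are multivariate normal densities with semialgebraic mean and covariance, and mixtures of these.

**Theorem 4.** *Suppose that $f(x\mid\theta)$ is exp-algebraic in $(x,\theta)$ and that $\pi$ has an exp-algebraic Lebesgue density. Then some sample size yields a proper posterior if and only if $V_B(t)<\infty$ for every box $B$ and every $t>0$.*

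**Corollary to theorem 4.** *For a finite mixture of univariate normal distributions, an exp-algebraic prior yields a proper posterior at some sample size if and only if the following holds. The prior gives finite mass to every set on which one component has weight bounded away from zero, bounded mean and bounded log variance.*

### 3.3 Increasing sample size

With discrete or censored data the posterior is often proper for some samples but not others, whatever their size. The relevant question is then whether it becomes proper eventually.

Here we allow any sample space, densities $f$ with respect to any $\sigma$-finite measure $\lambda$, and any $\sigma$-finite prior. We assume (2.1), but require of $g$ only that the sets $\{x:g(x,\theta)\leq t\}$ form a Vapnik–Chervonenkis (VC) class of measurable sets. This holds for every definable $g$.

Let $X_1,X_2,\ldots$ be independent with distribution $P\ll\lambda$, which need not belong to the model. Write $m_n=m(X_1,\ldots,X_n)$ and

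$$q_\alpha(\theta)=\inf\{t:P[f(X_1\mid\theta)\leq t]\geq\alpha\}.$$

**Theorem 5.** *The following are equivalent.*

*(a) For some $n$, $m_n<\infty$ with positive probability.*

*(b) Almost surely, $m_n<\infty$ for all large $n$.*

*(c) $\int q_\alpha^s\,\mathrm d\pi<\infty$ for some $\alpha\in(0,1)$ and some integer $s\geq1$.*

*(d) $\int\min_jP_\theta(X_1\in A_j)^s\,\pi(\mathrm d\theta)<\infty$ for some disjoint sets $A_1,\ldots,A_J$ with $P(A_j)>0$ and some integer $s\geq1$.*

Some restriction on the model is needed in theorems 1, 2 and 5. Let $\pi$ be counting measure on the positive integers. For $0<x<1$, let $f(x\mid\theta)$ be $2$ if $\theta x$ is within $1/4$ of an integer and $0$ otherwise. Each $\ell_B$ vanishes for large $\theta$, so $k=1$. Also $q_{1/4}=0$ when $P$ is uniform. However, by Dirichlet's approximation theorem, any sample in $(0,1)^n$ has likelihood $2^n$ for infinitely many $\theta$, so its posterior is improper.

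## 4. The GP and GEV distributions

### 4.1 Growth of a prior

The GEV density has mode $\omega=\mu+\sigma\{(1+\xi)^{-\xi}-1\}/\xi$ if $\xi>-1$, and $\omega=\mu-\sigma/\xi$ otherwise. Define

$$R=1+|\xi|+|\log\sigma|+|\omega|,$$

omitting the last term in the GP case. In section 6.8 we show that, for each bounded interval $B$,

$$\ell_B\leq C_B/R.\tag{4.1}$$

This bound on a single density is the only calculation needed for the next theorem.

### 4.2 Results

**Theorem 6.** *(a) For a GP or GEV random sample, any prior with $\pi\{R\leq u\}=O(u^s)$ as $u\to\infty$, where $s\geq0$, yields a proper posterior for $n>s+1$.*

*(b) Consider $n\geq d$ independent GP or GEV observations whose parameters are definable functions of $\theta\in\Theta\subset\mathbb R^d$. Let $R_i(\theta)$ be the value of $R$ for observation $i$. The posterior is proper if $\int\prod_{i\in T}R_i^{-1}\,\mathrm d\pi<\infty$ for every $T$ of size $n-d+1$.*

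Part (b) allows nonlinear covariate effects in location, scale and shape simultaneously.

For the priors considered by Northrop and Attalides (2016), a sharpening of their calculations gives the exact sample size.

**Theorem 7.** *Let the prior have density $\pi(\xi)/\sigma$, where $\pi(\xi)$ is locally integrable and not almost everywhere zero. A GP sample of size $n$ yields a proper posterior if and only if $\int(1+|\xi|)^{1-n}\pi(\xi)\,\mathrm d\xi<\infty$. A GEV sample does so if and only if $n\geq2$ and $\int(1+|\xi|)^{2-n}\pi(\xi)\,\mathrm d\xi<\infty$.*

Their sufficient sample sizes for uniform priors are therefore also necessary.

One might hope to replace the Jeffreys prior for the GEV distribution by another rule that treats all distributions in the model alike, such as a rule based on packing numbers (Dembski, 1990; Ghosal et al., 1997). The next result shows that balls of equal radius cannot all receive comparable mass.

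**Theorem 8.** *There is an $\epsilon>0$ with the following property. Suppose that the prior masses of the balls $\{F':\sup_y|F'(y)-F(y)|<\epsilon\}$ are bounded away from zero as $F$ ranges over the GEV family. Then the posterior is improper for every sample of every size.*

The same follows for total variation and Hellinger balls, since these distances dominate a multiple of the one used here.

## 5. Discussion

For a random sample from a tame model, posterior propriety is governed by a rate of growth. We ask how much prior mass is given to densities that exceed $t$ on a fixed box. Some sample size suffices exactly when this mass is polynomial in $1/t$, with a degree that does not depend on the box. The smallest such sample size is then determined to within $d-1$.

This clarifies why the GEV family is exceptional. By theorem 4, in exp-algebraic problems the mass is either infinite or polynomial. Under the GEV Jeffreys prior it is finite, by (4.1), but there is no polynomial bound. Theorem 8 traces such growth to the family itself. Its proof finds $\mathrm e^\eta$ well separated GEV distributions whose densities all exceed a multiple of $1/\eta$ on the same interval.

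The results have two limitations. First, the sufficient conditions concern almost all samples. This cannot be avoided at this level of generality, because a sample with ties can give an improper posterior even under a proper prior (Fernández and Steel, 1999). Second, theorem 1 requires the densities of subsamples to be tame. This is immediate for independent observations with tame densities and for normal vectors with definable moments. It must be checked separately when those densities involve integrals without a closed form, as in many latent variable models.

## 6. Appendix

### 6.1 Properties of definable sets

We use the following standard facts (van den Dries, 1998, chapters 3–7). Any set described by a first-order formula in definable sets is definable.

(F1) A definable set is a finite disjoint union of cells. A cell of dimension $j$ is definably homeomorphic to $\mathbb R^j$, and its projection onto some $j$ coordinates is open. A definable subset of $\mathbb R^N$ either contains a box, or has dimension less than $N$ and is null and nowhere dense.

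(F2) A definable function is continuous on each piece of some finite definable partition. On an open domain it is $C^1$ outside a relatively closed definable set of lower dimension. A bounded definable function of one variable has one-sided limits.

(F3) Definable maps do not increase dimension. A definable set with fibres of dimension at most $b$, over a base of dimension at most $a$, has dimension at most $a+b$.

(F4) The frontier $\overline A\setminus A$ of a nonempty definable set $A$ has smaller dimension than $A$.

(F5) A definable family of nonempty sets has a definable choice function.

(F6) A definable family of sets is a VC class.

Distances are measured in the maximum norm. The symbols $c$ and $C$ denote positive constants that may change between occurrences.

### 6.2 Two lemmas

**Lemma 1.** *Let $g$ be definable on $\mathbb R^q\times\Theta$. There is a definable family of sets $Y(\theta)\subset\mathbb R^q$, of dimension less than $q$, with the following property. On any box that misses $Y(\theta)$, and for each coordinate, $g(\cdot,\theta)$ is either nondecreasing throughout or nonincreasing throughout.*

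*Proof.* Consider the points near which $g(\cdot,\theta)$ is $C^1$ and each of its partial derivatives has constant sign, counting zero as a sign. Let $Y(\theta)$ be the complement of this set. It has dimension less than $q$ by (F1) and (F2). On a box that misses $Y(\theta)$ the signs are locally constant, and hence constant. ∎

The next lemma is the main step.

**Lemma 2.** *Let $n\geq d$. For each $T\subset\{1,\ldots,n\}$ of size $n-d+1$, let $Y_T(\theta)\subset\mathbb R^{p|T|}$, $\theta\in\Theta$, be a definable family of sets of dimension less than $p|T|$. There is a closed null set $Z\subset\mathbb R^{np}$ such that, for each $x\notin Z$, there are $\delta>0$ and a compact $K\subset\Theta$ with*

$$\max_T\operatorname{dist}\{x_T,Y_T(\theta)\}\geq\delta\quad\text{for all }\theta\in\Theta\setminus K.$$

*Proof.* Put $N=np$. Partition $\Theta$ into cells. On each cell take a definable homeomorphism $\psi$ onto a Euclidean space and set $e(\theta)=1/\{1+\|\psi(\theta)\|\}$. Then $e$ is positive and definable, and $\{e\geq\delta\}$ is compact for each $\delta>0$. Define

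$$\rho(y,\theta)=\min\Big[1,\max_T\operatorname{dist}\{y_T,Y_T(\theta)\}\Big],\qquad Z=\Big\{x:\inf_\theta\,[e(\theta)+\rho(x,\theta)]=0\Big\}.$$

The function $\rho$ is 1-Lipschitz in $y$, so the definable set $Z$ is closed. If the infimum at $x$ equals $2\delta>0$, the conclusion holds with $K=\{e\geq\delta\}$. By (F1), it remains to show that $Z$ contains no box.

Suppose that $Z$ contains a box $U$. By (F5) there is a definable map $\theta(x,\epsilon)$, for $x\in U$ and $0<\epsilon<1$, such that

$$e\{\theta(x,\epsilon)\}+\rho\{x,\theta(x,\epsilon)\}<\epsilon.$$

By (F2) the limit

$$u(x,y)=\lim_{\epsilon\downarrow0}\rho\{y,\theta(x,\epsilon)\}$$

exists on $U\times\mathbb R^N$. It is definable and 1-Lipschitz in $y$, and $u(x,x)=0$. We derive contradictory bounds on the dimension of $D_x=\{y:u(x,y)=0\}$.

**Proof that $\dim D_x\leq N-d$ for every $x\in U$.** Fix $x$ and $T$. By (F3) the set

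$$W=\{(z,\epsilon):0<\epsilon<1,\ z\in Y_T(\theta(x,\epsilon))\}$$

has dimension at most $p|T|$. If $y\in D_x$ then $(y_T,0)$ lies in the frontier of $W$. By (F4), the projection $\{y_T:y\in D_x\}$ has empty interior.

Now suppose that $\dim D_x\geq N-d+1$. By (F1) we can delete $d-1$ scalar coordinates so that the projection of $D_x$ has nonempty interior. These coordinates belong to at most $d-1$ observations, so some $T$ avoids all of them. The further projection onto this $T$ also has nonempty interior, which is a contradiction.

**Proof that $\dim D_x\geq N-d+1$ for some $x\in U$.** By (F2), for almost every $x\in U$ all the functions $u(\cdot,y)$ with $y\in\mathbb Q^N$ are continuous at $x$. For such $x$, the Lipschitz property makes $u$ continuous at $(x,y)$ for every $y$. The set of $x$ with this last property is definable and has full measure, so it contains a box. After shrinking $U$ we may therefore assume that $u$ is continuous.

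Let $O$ be the open set on which $u$ is $C^1$. Its complement in $U\times\mathbb R^N$ has dimension less than $2N$.

Take any $y^1,\ldots,y^d\in\mathbb R^N$ and put $\Phi(x)=(u(x,y^1),\ldots,u(x,y^d))$. Each point $(\Phi(x),0)$ lies in the frontier of

$$\{(\rho(y^1,\theta),\ldots,\rho(y^d,\theta),e(\theta)):\theta\in\Theta\}.$$

This set has dimension at most $d$. By (F4), $\Phi(U)$ has empty interior in $\mathbb R^d$. Hence the $d$ gradients $\nabla_xu(x,y^j)$ are linearly dependent whenever all the points $(x,y^j)$ lie in $O$.

Let $\kappa$ be the largest number of linearly independent gradients $\nabla_xu(x_0,y^j)$, over all choices of $x_0$ and of points $y^j$ with $(x_0,y^j)\in O$. We have shown that $0\leq\kappa\leq d-1$. Fix a choice that attains $\kappa$.

By the inverse function theorem, the functions $a_j=u(x,y^j)$, $j\leq\kappa$, together with $N-\kappa$ of the original coordinates, form definable $C^1$ coordinates $(a,b)$ near $x_0$. We restrict $(a,b)$ to a box. By maximality of $\kappa$, at each point of $O$ over this neighbourhood $\nabla_xu(x,y)$ is a linear combination of the $\nabla a_j$. Thus $\partial u/\partial b=0$ there.

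Almost every line parallel to a $b$-axis meets the complement of $O$ in a null definable set, which is finite. Since $u$ is continuous, it is constant along these lines, and so along all lines parallel to a $b$-axis. Hence $u$ does not depend on $b$.

If $x'$ has the same $a$-coordinates as $x_0$, it follows that $u(x_0,x')=u(x',x')=0$. Therefore $\dim D_{x_0}\geq N-\kappa\geq N-d+1$. ∎

### 6.3 Proof of theorem 1 and its corollary

By Fubini's theorem, $m_T(x_T)\geq\int\ell_{T,B}\,\mathrm d\pi$ for almost all $x_T\in B$. This proves (a).

For (b), let $g_T$ correspond to $f_T$ as in (2.1). Let $Y_T(\theta)$ be the sets given by lemma 1 for $g_T$, and let $Z$ be the set given by lemma 2. None of these depends on $\pi$.

Fix $x\notin Z$, with its $\delta$ and $K$, and let $U$ be the cube with centre $x$ and half-side $\delta/3$. For each $T$, divide the cube with centre $x_T$ and half-side $\delta$ into $3^{p|T|}$ equal cubes. The central one is the projection $U_T$ of $U$. Let $\mathcal B_T$ be the set of corner cubes.

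Let $\theta\notin K$. For some $T$ the large cube misses $Y_T(\theta)$. By monotonicity, the supremum of $g_T(\cdot,\theta)$ on the central cube is at most its infimum on one of the corner cubes. Thus, by (2.1),

$$\sup_{U_T}f_T(\cdot\mid\theta)\leq C\,\ell_{T,B}(\theta)\quad\text{for some }T\text{ and some }B\in\mathcal B_T.\tag{6.1}$$

Since $P_\theta(X\in U)\leq P_\theta(X_T\in U_T)$, we obtain

$$\int_Um(y)\,\mathrm dy=\int P_\theta(X\in U)\,\pi(\mathrm d\theta)\leq\pi(K)+C\sum_T\sum_{B\in\mathcal B_T}|U_T|\int\ell_{T,B}\,\mathrm d\pi<\infty.$$

Countably many such cubes $U$ cover the complement of $Z$, which proves (b). The corollary is the case $d=1$. ∎

### 6.4 Proof of theorem 2

For a subsample of size $j$ and $B=B_1\times\cdots\times B_j$,

$$\ell_{T,B}=\prod_i\ell_{B_i}\leq\sum_i\ell_{B_i}^j.$$

We may also take the $B_i$ to be equal, and each $\ell_{B_i}$ is bounded. Hence the box condition holds if and only if $j\geq k$. Theorem 1 now gives $n^*\geq k$, and $n^*\leq k+d-1$ in the tame case.

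In the unimodal case, let $x$ have distinct coordinates and choose $\delta$ so that the intervals $(x_i-\delta,x_i+\delta)$ are disjoint. A given mode of $f(\cdot\mid\theta)$ lies in at most one of them, and the density is monotone on each of the others. So (6.1) holds for every $\theta$, with $|T|=n-1$. The rest of section 6.3 gives $n^*\leq k+1$.

For (b), if $k$ is finite then $V_B(t)\leq t^{-k}\int\ell_B^k\,\mathrm d\pi$. Conversely, if $V_B(t)=O(t^{-s})$ then

$$\int\ell_B^j\,\mathrm d\pi=\int_0^{1/|B|}jt^{j-1}V_B(t)\,\mathrm dt$$

is finite for every positive integer $j>s$.

For (c), necessity follows from Fubini's theorem on placing $x_{r+1},\ldots,x_n$ in $B$. For sufficiency, (6.1) gives, for $y\in U$ and $\theta\notin K$,

$$\prod_{i=1}^nf(y_i\mid\theta)\leq C\sum_{|S|=r}\sum_B\ell_B(\theta)^{n-r}\prod_{i\in S}f(y_i\mid\theta),$$

where $B$ ranges over finitely many boxes in $\mathbb R^p$. By hypothesis the right side is $\pi$-integrable for almost all $y$. The contribution of $K$ to $m(y)$ is finite almost everywhere because $\pi(K)<\infty$. ∎

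### 6.5 Proof of theorem 3

Let $r=d-1$ and let $\gamma_\sigma$ be the centred Cauchy density with scale $\sigma$. Take

$$f(x\mid\theta)=\frac1r\sum_{l=1}^r\gamma_\sigma(x-\mu_l),\qquad\mu_l\in[0,1],\quad0<\sigma\leq1.$$

Fix $k\geq1$ and $0\leq j\leq r$. Give $\sigma$ the prior density $\sigma^{-k}$, let $\mu_1,\ldots,\mu_j$ be independent and uniform, and set the other $\mu_l$ to zero.

On a bounded interval $B$ we have $f\geq c\sigma$. Also $B$ contains a subinterval at distance at least $|B|/(4d)$ from every $\mu_l$. So $c\sigma\leq\ell_B\leq C\sigma$, and the integer defined in section 3.2 equals $k$.

Let $x_1,\ldots,x_n$ be distinct and nonzero. Each $\mu_l$ can be close to at most one of them, so

$$\prod_if(x_i\mid\theta)\leq C\sigma^n\prod_{l=1}^j\Big\{1+\sigma^{-1}\sum_i\gamma_\sigma(x_i-\mu_l)\Big\}.$$

The integral over $\mu_1,\ldots,\mu_j$ is therefore at most $C\sigma^{n-j}$.

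If $x\in(0,1)^n$ and $n\geq j$, the likelihood is at least $c\sigma^{n-j}\prod_{l\leq j}\gamma_\sigma(x_l-\mu_l)$, whose integral is at least $c\sigma^{n-j}$. Since $\int_0^1\sigma^{n-j-k}\,\mathrm d\sigma$ is finite exactly when $n\geq k+j$, we have $n^*=k+j$. ∎

### 6.6 Proof of theorem 4 and its corollary

Necessity follows from Markov's inequality and theorem 2(a). Suppose that every $V_B(t)$ is finite, and write $f=\sum_{j=1}^Jg_j\mathrm e^{-h_j}$. We verify the condition in theorem 2(b).

**Reduction to finitely many boxes.** Consider properties of a pair $(Q,\theta)$ that pass from a box $Q$ to its sub-boxes. Call such a property *attainable* if every box $B$ has finitely many sub-boxes such that, for each $\theta$, the property holds on one of them. By iteration, any finite conjunction of attainable properties is attainable. We need two examples.

(i) If the sets $Y(\theta)\subset\mathbb R^p$ form a definable family and have dimension less than $p$, then $Q\cap Y(\theta)=\emptyset$ is attainable. Indeed, $\bigcup_\theta Y(\theta)^{d+1}$ has dimension at most $d+(d+1)(p-1)<(d+1)p$. It therefore misses a product $Q_0\times\cdots\times Q_d$ of sub-boxes of $B$, and each $Y(\theta)$ misses some $Q_i$.

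(ii) If $a(x,\theta)$ is a polynomial, then $\sup_Q|a|\leq2\inf_Q|a|$ is attainable. Each nonzero polynomial in $x$ satisfies the strict inequality on some sub-box, as do all nearby polynomials of bounded degree. The claim follows from compactness of the unit sphere in the space of such polynomials.

At each point, a semialgebraic function $h\geq0$ satisfies one of finitely many equations $\sum_ia_i(x,\theta)h^i=0$, with polynomial coefficients that do not all vanish there. If $h>0$, the two terms of largest modulus are within a constant factor of each other. So there is a finite semialgebraic partition on each piece of which either $h=0$, or $h$ is within a constant factor of $|a_i/a_l|^{1/(l-i)}$ for some $i<l$ with $a_ia_l\neq0$.

Take a common such partition for the $h_j$. Refine it so that on each piece $f$ is continuous and a fixed one of its terms is largest. Apply (i) to the boundaries of the $\theta$-sections of the pieces, and (ii) to all the coefficients. Given $B$, we obtain a constant $L$ and finitely many sub-boxes with the following property. For each $\theta$ there are one of these boxes $Q$ and an index $j$ such that $f(\cdot\mid\theta)$ is continuous on $Q$ and

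$$g_j\mathrm e^{-h_j}\geq f/J\ \text{ on }Q,\qquad\sup_Qh_j\leq L\inf_Qh_j.\tag{6.2}$$

**Comparison with semialgebraic sets.** For fixed $Q$ and $j$, put $G(\theta)=\inf_Qg_j$ and $H(\theta)=\sup_Qh_j$. Since $f$ is a density, $G\mathrm e^{-H}|Q|\leq1$. Hence $\sup\{G(\theta):H(\theta)\leq v\}$, taken as zero if the set is empty, is a finite nondecreasing semialgebraic function of $v$. It is therefore bounded by $C(1+v)^M$ for some $M$.

If $\ell_B(\theta)\geq t$ and (6.2) holds, then

$$(t/J)\,\mathrm e^{H/L}\leq G\leq C(1+H)^M.$$

This gives $G\geq t/J$ and $H\leq C/t$. Thus $\{\ell_B\geq t\}$ is covered by finitely many sets $A_{Q,j}(C/t)$, where

$$A_{Q,j}(u)=\{\theta:g_j\geq1/u\text{ and }h_j\leq u\text{ on }Q\}.$$

For every box $Q$ and every $u>0$ this set has finite prior mass, because $\ell_Q\geq\mathrm e^{-u}/u$ on it.

**Growth of the prior mass.** Let $g\mathrm e^{-h}$ be a term of the prior density, and put

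$$w(Q,u)=\int_{A_{Q,j}(u)\cap\{h\leq u\}}g\,\mathrm d\theta\leq\mathrm e^u\,\pi\{A_{Q,j}(u)\}<\infty.$$

This is the volume of a semialgebraic family of sets indexed by $u$ and the corners of $Q$. We use two published results.

- Finite volumes in a globally subanalytic family are given by a polynomial in globally subanalytic functions of the index and their logarithms (Comte et al., 2000).
- If $a(Q,u)$ is globally subanalytic, there is a single $s$ such that $a(Q,u)=O(u^s)$ as $u\to\infty$ for each $Q$ (van den Dries and Miller, 1996).

Applying the second result also to the reciprocals of the arguments of the logarithms gives $w(Q,u)=O(u^s)$, with $s\geq0$ independent of $Q$. Finally,

$$\int_{A_{Q,j}(u)}g\mathrm e^{-h}\,\mathrm d\theta\leq\int_0^\infty\mathrm e^{-v}w(Q,u+v)\,\mathrm dv=O(u^s).$$

So $V_B(t)=O(t^{-s})$ with $s$ independent of $B$, as required.

For the corollary, suppose that a mixture of $J$ normal densities is at least $t$ on $B$. Then one weighted component is at least $t/J$ on a subinterval of length at least $|B|/J$. This bounds its weight from below, and bounds its mean and log variance. Conversely, such bounds on one component give a positive lower bound on $\ell_B$. ∎

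### 6.7 Proof of theorem 5

Clearly (b) implies (a).

**Proof that (a) implies (c).** Choose $M$ so that $E=\{m_n\leq M\}$ has probability $\beta>0$, and put $\alpha=\beta/(2n)$. For each $\theta$, the probability that $f(X_i\mid\theta)<q_\alpha(\theta)$ for some $i\leq n$ is at most $n\alpha=\beta/2$. Hence

$$M\beta\geq\int\!\!\int_E\prod_{i=1}^nf(x_i\mid\theta)\,P^n(\mathrm dx)\,\pi(\mathrm d\theta)\geq\frac\beta2\int q_\alpha^n\,\mathrm d\pi.$$

**Proof that (c) implies (d).** With $C$ as in (2.1), the sets $S_\theta=\{x:c(\theta)g(x,\theta)\leq Cq_\alpha(\theta)\}$ form a VC class. We have $P(S_\theta)\geq\alpha$, and $f\leq C^2q_\alpha$ on $S_\theta$.

Adams and Nobel (2012, theorem 1) prove the following for any VC class, probability measure $P$ and $\epsilon>0$. There is a finite measurable partition such that, for each set in the class, the cells meeting both the set and its complement with positive probability have total probability at most $\epsilon$. Take $\epsilon=\alpha/2$. Then for each $\theta$ some cell $A$ has $P(A)>0$ and $P(A\setminus S_\theta)=0$.

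In each cell of positive probability choose a subset $A_j$, of positive probability and finite $\lambda$-measure, on which $\mathrm dP/\mathrm d\lambda>0$. For each $\theta$ some $j$ has $\lambda(A_j\setminus S_\theta)=0$. For this $j$, $P_\theta(X_1\in A_j)\leq C^2\lambda(A_j)q_\alpha(\theta)$, which gives (d).

**Proof that (d) implies (b).** Let $n_0=Js$ and $A=A_1^s\times\cdots\times A_J^s$. Then

$$\int_Am\,\mathrm d\lambda^{n_0}=\int\prod_jP_\theta(X_1\in A_j)^s\,\pi(\mathrm d\theta)<\infty.$$

So $m_{n_0}<\infty$ with positive probability. Almost surely, one of the successive disjoint blocks of $n_0$ observations has a finite normalizing constant. By Fubini's theorem, almost surely so does every initial segment that contains this block. ∎

### 6.8 Proof of (4.1) and theorem 6

Set $\mu=0$ in the GP case. In the interior of the support define

$$D(y)=\sigma+\xi(y-\mu),\qquad v(y)=\xi^{-1}\log\{D(y)/\sigma\},$$

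with $v=(y-\mu)/\sigma$ if $\xi=0$. Then $v'=1/D$. The GP density is $\mathrm e^{-v}/D$, with $v>0$, and the GEV density is $\exp(-v-\mathrm e^{-v})/D$. In both cases $f\leq\mathrm e^{-|v|}/D$.

Let $B=(y_0-2b,y_0+2b)$ and suppose that $\ell=\ell_B>0$. Then $B$ lies in the interior of the support and $f\geq\ell$ on $B$. Write $D_0=D(y_0)$ and $v_0=v(y_0)$. Positivity of $D$ on $B$ gives $2b|\xi|\leq D_0$, and $f(y_0)\geq\ell$ gives $D_0\mathrm e^{|v_0|}\leq1/\ell$. Thus

$$D_0\leq1/\ell,\qquad|\xi|(1+|v_0|)\leq1/(2b\ell).$$

On $[y_0-b,y_0+b]$ we have $D_0/2\leq D\leq3D_0/2$. So $v$ increases by at least $4b/(3D_0)$ over this interval, and at one end $|v|\geq2b/(3D_0)$. Using $\mathrm e^{-|v|}\leq v^{-2}$ at that end gives $\ell\leq9D_0/(2b^2)$. Hence

$$|\log\sigma|\leq|\log D_0|+|\xi v_0|\leq D_0+D_0^{-1}+|\xi v_0|\leq C/\ell.$$

In the GEV case, $f\geq\ell$ between $B$ and the mode, so $\operatorname{dist}(\omega,B)\leq1/\ell$. Since also $1\leq1/(4b\ell)$, we obtain $R\leq C_B/\ell$, which is (4.1).

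In (a), $n-1>s$ implies $\int R^{-(n-1)}\,\mathrm d\pi<\infty$, so $k\leq n-1$. Both families are unimodal, and theorem 2(a) applies with $r=1$. In (b), (4.1) gives $\ell_{T,B}\leq C\prod_{i\in T}R_i^{-1}$, and theorem 1 applies. ∎

### 6.9 Proof of theorem 7

Northrop and Attalides (2016, theorems 1 and 4) show that an integrable $\pi(\xi)$ yields a proper posterior for $n\geq1$ in the GP case and $n\geq2$ in the GEV case. They also show that one GEV observation never suffices. We therefore need consider only $|\xi|\geq1$.

Fix distinct observations, positive in the GP case. Let $I(\xi)$ be the integral of the likelihood times $1/\sigma$ over the parameters other than $\xi$. We write $\asymp$ for equality up to factors bounded above and below by positive constants that depend only on the sample.

In the GP case, the substitution $\sigma=|\xi|t$ gives

$$I(\xi)=|\xi|^{-n}\int t^{-n-1}\prod_i\{1+\operatorname{sign}(\xi)y_i/t\}^{-1-1/\xi}\,\mathrm dt.$$

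The range is $t>t_0$, where $t_0=0$ if $\xi\geq1$ and $t_0=\max_iy_i$ if $\xi\leq-1$. For $t>t_0+1$ the integrand is $\asymp t^{-n-1}$. For $t<t_0+1$ it is $\asymp t^{-1+n/\xi}$ if $\xi\geq1$, and $\asymp(t-t_0)^{-1+1/|\xi|}$ if $\xi\leq-1$. Thus $I(\xi)\asymp|\xi|^{1-n}$.

In the GEV case, with $n\geq2$, we follow Northrop and Attalides in putting $\phi=\mu-\sigma/\xi$ and integrating over $\sigma$:

$$I(\xi)=(n-1)!\,|\xi|^{1-n}\int\prod_i|y_i-\phi|^{-1-1/\xi}\Big\{\sum_i|y_i-\phi|^{-1/\xi}\Big\}^{-n}\mathrm d\phi.$$

Here $\phi<\min_iy_i$ if $\xi\geq1$, and $\phi>\max_iy_i$ if $\xi\leq-1$. Let $t$ be the distance from $\phi$ to the nearest observation. For $t>1$ the integrand is $\asymp t^{-n}$. For $t<1$ it is $\asymp t^{-1+(n-1)/\xi}$ if $\xi\geq1$, and $\asymp t^{-1+1/|\xi|}$ if $\xi\leq-1$. Thus $I(\xi)\asymp|\xi|^{2-n}$. ∎

### 6.10 Proof of theorem 8

Let $\Lambda(v)=\exp(-\mathrm e^{-v})$ and $\epsilon=\min_{|v|\leq3}\{\Lambda(v+1/4)-\Lambda(v)\}$. Then $0<2\epsilon\leq\Lambda(-1)$. For $\eta\geq4$, let $F_{\phi,\eta}$ be the GEV distribution with $(\mu,\sigma,\xi)=(\phi+1,\eta,\eta)$. Its $\Lambda(v)$-quantile is $\phi+\mathrm e^{\eta v}$.

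Let $F$ be any GEV distribution in the $\epsilon$-ball about $F_{\phi,\eta}$, with shape $\xi$ and $\Lambda(v)$-quantile $Q(v)$. By the choice of $\epsilon$,

$$\mathrm e^{\eta(v-1/4)}<Q(v)-\phi<\mathrm e^{\eta(v+1/4)},\qquad|v|\leq2.\tag{6.3}$$

Hence $\Delta(v)=Q(v)-Q(v-1)$ lies between $\mathrm e^{\eta(v-1/4)}/2$ and $\mathrm e^{\eta(v+1/4)}$ for $|v|\leq1$. Since $\mathrm e^\xi=\Delta(1)/\Delta(0)$, it follows that $1\leq\xi\leq2\eta$. The lower end point $\phi'$ of $F$ satisfies

$$Q(-1)-\phi'=\Delta(-1)/(1-\mathrm e^{-\xi})<1,$$

so $\phi'>\phi-1$.

Fix a sample $y_1,\ldots,y_n$ and restrict $\phi$ to $[\min_iy_i-2,\ \min_iy_i-1]$. For large $\eta$, (6.3) shows that $y_i=Q(v_i)$ with $|v_i|<1$. The density of $F$ at $y_i$ is therefore

$$\frac{\Lambda'(v_i)}{\xi(y_i-\phi')}\geq\frac c\eta,$$

where $c$ depends only on the sample.

If $\phi_2\geq\phi_1+\mathrm e^{-\eta}$, then $F_{\phi_1,\eta}$ and $F_{\phi_2,\eta}$ differ by $\Lambda(-1)\geq2\epsilon$ at $\phi_1+\mathrm e^{-\eta}$, so their balls are disjoint. The permitted range of $\phi$ thus gives at least $\mathrm e^\eta$ disjoint balls. If each has prior mass at least $\beta>0$, then

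$$m(y)\geq\beta\,\mathrm e^\eta(c/\eta)^n.$$

Letting $\eta\to\infty$ gives $m(y)=\infty$. ∎
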